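\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the container characterization]{A short proof of the container characterization\\ of one-sided testability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carenini, Seth, and Yoshida showed that size-oblivious one-sided testability of a hereditary graph property is quantitatively equivalent to the existence of suitable containers. We give a short, self-contained proof of their theorem. Their iterative construction of containers is replaced by one recursive definition, under which a fingerprint is a maximal subset of a certain kind and its container is small by definition. The same argument gives a sharp container theorem: if an $s$-uniform hypergraph has fewer than $\binom ms$ non-edges, then each independent set lies in a container with fewer than $m$ vertices, determined by fewer than $s$ of its own vertices. The extensions to arbitrary properties and to relational structures also follow.
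\end{abstract}

\maketitle

\section{Introduction}

\subsection{The dense graph model}

Graphs are finite and simple, and their vertices carry arbitrary labels. A \textit{graph property} is an isomorphism-closed class of graphs. It is \textit{hereditary} when all induced subgraphs of its members are again members. Our setting is the dense graph model of Goldreich, Goldwasser, and Ron \cite{GGR98}, in which a query asks whether two vertices are adjacent.

\begin{defn}[Distance from a graph property]
An $n$-vertex graph is \textit{$\eps$-close} to a property $\Pi$ if changing at most $\eps n^2$ adjacencies turns it into a member of $\Pi$. Otherwise it is \textit{$\eps$-far} from $\Pi$.
\end{defn}

\begin{defn}[Size-oblivious one-sided tester]
A \textit{size-oblivious one-sided tester} for $\Pi$ is a randomized algorithm that receives $\eps\in(0,1)$, samples vertices of an input graph of unknown order, and queries pairs of sampled vertices. It must accept members of $\Pi$ with probability one, and reject $\eps$-far graphs with probability at least $2/3$. It has \textit{query complexity} $Q(\eps)$ if it never makes more than $Q(\eps)$ queries.
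\end{defn}

As in \cite{CSY26}, the sample is either a sequence of independent uniform vertices or a uniformly random set of prescribed size. In the second case an input with too few vertices is handed over in full, and the tester is called \textit{canonical} if it queries all pairs and decides from the isomorphism type that it sees.

Vertices are sampled in order to be queried, so a tester making $Q$ queries samples at most $2Q$ vertices. In \cite{CSY26} a bound of this type enters through the theorem of Goldreich and Trevisan \cite{GT03}, which is invoked to pass to a canonical tester on $O(Q(c\eps))$ vertices. Our proof applies to that tester too, but does not need the passage. Some bound on the sample is necessary; see Remark~\ref{rem:sampling}.

Alon and Shapira \cite{AS08} determined which properties have size-oblivious one-sided testers, and Alon, Fischer, Newman, and Shapira \cite{AFNS09} asked for a quantitative form of this result. Carenini, Seth, and Yoshida \cite{CSY26} answered the question in terms of hypergraph containers. (Czumaj and Sohler \cite{CS05} had earlier described testable hereditary properties through abstract combinatorial programs.) The purpose of this paper is to give a simpler proof of the container characterization.

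\subsection{From pivots to safe sets}

The container method originates in work of Kleitman and Winston \cite{KW82}, and was extended to hypergraphs by Balogh, Morris, and Samotij \cite{BMS15} and by Saxton and Thomason \cite{ST15}. It was brought into property testing by Blais and Seth \cite{BS25,BS24}; see also \cite{GNS26}. Short proofs of general container lemmas were found by Bernshteyn, Delcourt, Towsner, and Tserunyan \cite{BDTT19}, by Nenadov and Pham \cite{NP24}, and by Campos and Samotij \cite{CS24}. We use none of these lemmas.

The proof in \cite{CSY26}, which is the only earlier one we know, follows the algorithmic tradition. It repeatedly selects a pivot of maximum degree in the independent set, discards the vertices of larger degree, and passes to the link of the pivot. To bound the container, it tracks the edge counts along the chain of links, locates a level at which they drop, and counts the high-degree vertices there. Three degenerate cases are treated separately.

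We instead label all small sets as \textit{safe} or \textit{unsafe} in advance, by backward induction on their size, as one labels the positions of a game. This removes the degrees, the links, and the case distinctions. Two ingredients have clear precedents. Fingerprints are chosen by maximality in \cite{BDTT19}. Growing a set one vertex at a time, within a family whose members have few bad extensions, is the idea of an embedding lemma of Fox and Sudakov \cite[Lemma~2.2]{FS09}, where the family is defined by degree thresholds.

\subsection{Ordered containers}

The following notion is due to \cite{CSY26}.

\begin{defn}[Ordered container lemma]
Let $\eta\in(0,1]$ and let $N,q\geq0$ be integers. A hereditary property $\Pi$ admits an \textit{$(\eps,\eta,N,q)$-ordered container lemma} if every graph $G=(V,E)$ on $n\geq N$ vertices that is $\eps$-far from $\Pi$ has the following structure. Each $U\subseteq V$ with $G[U]\in\Pi$ has a \textit{fingerprint} $f(U)$, which is a tuple of at most $q$ distinct vertices of $U$. Each fingerprint $F$ has a \textit{container} $C(F)\subseteq V$ with $|C(F)|\leq(1-\eta)n$. Finally, $U\subseteq C(f(U))$ for all such $U$.
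\end{defn}

Logarithms are natural, and $\widetilde O(\cdot)$ suppresses polylogarithmic factors. The main theorem is as follows.

\begin{thm}[Characterization of hereditary properties]\label{thm:main}
Let $\Pi$ be a hereditary graph property.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If a size-oblivious one-sided tester for $\Pi$ samples at most $s\geq1$ vertices at proximity $\eps$, then $\Pi$ admits an $(\eps,\frac2{3s},s,s-1)$-ordered container lemma. In particular, query complexity $Q(\eps)\geq1$ gives
\begin{equation}\label{eq:parameters}
q(\eps)=2Q(\eps)-1,\qquad \eta(\eps)=\frac1{3Q(\eps)},\qquad N(\eps)=2Q(\eps).
\end{equation}
\item If $\Pi$ admits ordered container lemmas with parameters $\eta=\eta(\eps)$, $N=N(\eps)$, and $q=q(\eps)$, then it has a canonical one-sided tester with sample size
\begin{equation}\label{eq:T}
T(\eps)=\max\bigl\{N,\lceil 2a\log(12a)\rceil\bigr\},\qquad\text{where } a=\frac{q+1}{\eta}.
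\end{equation}
Its query complexity is at most $T(\eps)^2=\widetilde O\bigl(N^2+(q+1)^2/\eta^2\bigr)$.
\end{enumerate}
\end{thm}

This is \cite[Theorem~1.4]{CSY26} with explicit constants. The bounds in (i) are stated there in terms of $Q(c\eps)$ for an absolute constant $c\in(0,1)$. That form follows by applying (i) at proximity $c\eps$, since an $\eps$-far graph is also $c\eps$-far.

As in \cite{CSY26}, the substance of the theorem is a statement about hypergraphs. A \textit{non-edge} of an $s$-uniform hypergraph is an $s$-set of vertices that is not an edge, and a set is \textit{independent} if it contains no edge.

\begin{thm}[Sharp dense containers]\label{thm:containers}
Let $H$ be an $s$-uniform hypergraph on an $n$-element set $V$, where $1\leq s\leq n$, and let $m$ be a positive integer such that $H$ has fewer than $\binom ms$ non-edges. Then there is a map $C$ on the subsets of $V$ of size less than $s$ such that every independent set $I$ has a subset $F$ with
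\[
|F|<s,\qquad I\subseteq C(F)\subseteq V,\qquad |C(F)|<m.
\]
In particular, if $e(H)\geq\delta\binom ns$ with $\delta>0$, then one can achieve $|C(F)|\leq(1-\delta/s)n$.
\end{thm}

The last sentence recovers \cite[Theorem~1.5]{CSY26}, now with unordered fingerprints. The threshold $\binom ms$ is best possible for all $s\leq m\leq n$: if the non-edges are exactly the $s$-subsets of one $m$-set, then that $m$-set is independent.

Our contribution is the proof of Theorem~\ref{thm:containers}. The overall route, from testers through removal statements to containers and back, is that of \cite{CSY26}, and its other two steps are known arguments. One is the usual observation that a one-sided tester needs a witness in order to reject \cite{GT03,AS08}. The other is the union bound over fingerprints from \cite{CSY26}. We run it with independent samples, which turns it into the sample compression bound of Littlestone and Warmuth \cite{LW86}.

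\subsection{Arbitrary graph properties}

General properties are handled by the following notion from \cite{AS08}.

\begin{defn}[Semi-hereditary witness]
A \textit{semi-hereditary witness} for $\Pi$ is a pair $(\cH,M)$, where $\cH\supseteq\Pi$ is hereditary and $M:(0,1)\to\N$, such that for each $\eps$ all members of $\cH$ of order at least $M(\eps)$ are $\eps$-close to $\Pi$.
\end{defn}

Write $\Pi^\downarrow$ for the class of induced subgraphs of members of $\Pi$. It is hereditary, and it equals $\Pi$ when $\Pi$ is hereditary. We obtain \cite[Corollary~1.7]{CSY26} in the following form.

\begin{cor}[Characterization of arbitrary properties]\label{cor:arbitrary}
Let $\Pi$ be a graph property.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $\Pi$ has a size-oblivious one-sided tester with query complexity $Q(\eps)\geq1$, then $(\Pi^\downarrow,2Q)$ is a semi-hereditary witness, and $\Pi^\downarrow$ admits ordered container lemmas with the parameters \eqref{eq:parameters}.
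\item Suppose that $(\cH,M)$ is a semi-hereditary witness for $\Pi$ and that $\cH$ admits ordered container lemmas. Define $T$ from their parameters by \eqref{eq:T}. Then $\Pi$ has a canonical one-sided tester with sample size $\max\{M(\eps/2),T(\eps/2)\}$, and hence with query complexity at most $M(\eps/2)^2+T(\eps/2)^2$.
\end{enumerate}
\end{cor}

\subsection{Organization of the paper}

Section~\ref{sec:graphs} proves the results above, without appeal to any outside theorem. Section~\ref{sec:relational} records their extension to relational structures.

\section{The graph characterization}\label{sec:graphs}

\subsection{Hereditary properties}

We start with the construction of the containers.

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
Label the subsets of $V$ of size at most $s$ as \textit{safe} or \textit{unsafe}, from the largest to the smallest. An $s$-set is safe if it is a non-edge. For $|F|<s$, put
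\[
C(F)=F\cup\{v\in V\setminus F: F\cup\{v\}\text{ is safe}\},
\]
and call $F$ safe if $|C(F)|\geq m$.

The empty set is unsafe. Otherwise we could grow it into a safe $s$-set one vertex at a time, keeping it safe, with at least $m-j$ choices when it has $j$ vertices. This would give at least $m(m-1)\cdots(m-s+1)$ orderings of non-edges, and hence at least $\binom ms$ non-edges.

Every independent set $I$ therefore has a maximal unsafe subset $F$. All $s$-subsets of $I$ are safe, so $|F|<s$. Since $F$ is unsafe, $|C(F)|<m$. Since $F$ is maximal, $I\subseteq C(F)$.

For the last assertion, take $m=\lfloor(1-\delta/s)n\rfloor+1\leq n$. A uniformly random $s$-set meets a fixed set of size $n-m$ with probability at most $s(n-m)/n<\delta$. Thus $\binom ms>(1-\delta)\binom ns$, and the first assertion applies.
\end{proof}

The next two lemmas connect containers with testers. Both use \textit{padding}: if $X$ is a random subset of $V$ whose distribution is invariant under permutations of $V$, and $|X|\leq k\leq|V|$, then adding $k-|X|$ random further vertices to $X$ yields a uniformly random $k$-set.

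\begin{lem}[Testing implies removal]\label{lem:removal}
Suppose that a size-oblivious one-sided tester for a property $\Pi$ samples at most $s$ vertices at proximity $\eps$. If $G$ is $\eps$-far from $\Pi$ and has at least $s$ vertices, then a uniformly random $s$-set $S$ satisfies $\Pr[G[S]\in\Pi^\downarrow]\leq1/3$.
\end{lem}

\begin{proof}
Draw the whole sample at the outset, letting the tester ignore what it does not need, and pad it to a uniformly random $s$-set $S$. Fix an outcome with $G[S]\in\Pi^\downarrow$, and choose $G'\in\Pi$ with $S\subseteq V(G')$ and $G'[S]=G[S]$. The same sample has positive probability on input $G'$, and all queries on it have the same answers in both graphs. The tester accepts $G'$ with probability one, so it accepts $G$ on this sample. Hence $\Pr[G[S]\in\Pi^\downarrow]$ is at most the probability of accepting $G$, which is at most $1/3$.
\end{proof}

\begin{lem}[Containers imply removal]\label{lem:counting}
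Let $\Pi$ be a hereditary property admitting an $(\eps,\eta,N,q)$-ordered container lemma, and let $k\geq T(\eps)$, with $T$ as in \eqref{eq:T}. If $G$ is $\eps$-far from $\Pi$ and has at least $k$ vertices, then a uniformly random $k$-set $S$ satisfies $\Pr[G[S]\in\Pi]\leq1/3$.
\end{lem}

\begin{proof}
Put $t=\lceil2a\log(12a)\rceil$, and let $X=\{x_1,\dots,x_t\}$ be the set formed by $t$ independent uniform vertices. By padding and heredity, it suffices to bound $\Pr[G[X]\in\Pi]$.

If $G[X]\in\Pi$, then there are $j\leq q$ distinct indices such that $(x_{i_1},\dots,x_{i_j})$ is a fingerprint whose container includes all the other $x_i$. There are at most $(t+1)^q$ such sequences of indices. Fix one, and condition on $x_{i_1},\dots,x_{i_j}$. If these vertices form a fingerprint, then its container is now fixed, and the other $t-j$ samples fall in it with probability at most $(1-\eta)^{t-j}\leq e^{q-\eta t}$. Therefore
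\[
\Pr[G[X]\in\Pi]\leq(t+1)^qe^{q-\eta t}\leq(6t)^qe^{-\eta t}.
\]
The choice of $t$ gives $\log(6t)=\log(12a)+\log\frac t{2a}\leq\frac ta$, that is, $e^{\eta t}\geq(6t)^{q+1}$. So the probability is at most $1/(6t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), let $G$ be $\eps$-far from $\Pi$ with $n\geq s$ vertices. Let $H$ be the hypergraph of $s$-sets $S$ with $G[S]\notin\Pi$. Lemma~\ref{lem:removal} gives $e(H)\geq\frac23\binom ns$, and by heredity every $U$ with $G[U]\in\Pi$ is independent in $H$. Apply Theorem~\ref{thm:containers} with $\delta=2/3$, and let $f(U)$ list the resulting subset of $U$ in any order. Taking $s=2Q(\eps)$ gives \eqref{eq:parameters}.

For (ii), request a random set of $T(\eps)$ vertices, and accept if the graph received belongs to $\Pi$. By heredity, members of $\Pi$ are always accepted. An $\eps$-far input with fewer than $T(\eps)$ vertices is seen in full and rejected. Any other $\eps$-far input is rejected with probability at least $2/3$, by Lemma~\ref{lem:counting}.
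\end{proof}

\begin{rem}\label{rem:sampling}
If a tester could sample many more vertices than it queries, free of charge, then no bounds of the form \eqref{eq:parameters} would hold with absolute constants. Let $\Pi$ consist of the edgeless graphs and all graphs of order at most $K$, where $K\geq1$. With enough samples, a tester sees more than $K$ distinct vertices with probability at least $0.9$ whenever $n>K$. If it does, it queries $\lceil1/\eps\rceil$ random pairs and rejects on finding an edge. This is a one-sided tester whose number of queries does not depend on $K$. However, the complete graph on $K+1$ vertices is $\frac15$-far from $\Pi$ and has an induced subgraph in $\Pi$ of order $K$. At $\eps=\frac15$ this forces $N>K+1$ or $\eta\leq1/(K+1)$.
\end{rem}

\subsection{Semi-hereditary envelopes}

Lemma~\ref{lem:removal} does not assume heredity, so it already supplies the envelope.

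\begin{proof}[Proof of Corollary~\ref{cor:arbitrary}]
For (i), put $s=2Q(\eps)$. If $G\in\Pi^\downarrow$ has at least $s$ vertices, then all its $s$-sets induce members of $\Pi^\downarrow$, so $G$ is $\eps$-close to $\Pi$ by Lemma~\ref{lem:removal}. Thus $(\Pi^\downarrow,2Q)$ is a witness. Next, a graph that is $\eps$-far from $\Pi^\downarrow$ is $\eps$-far from $\Pi$. If it has at least $s$ vertices, Lemma~\ref{lem:removal} shows that at least two thirds of its $s$-sets induce graphs outside $\Pi^\downarrow$. Theorem~\ref{thm:containers} then gives the containers as before.

For (ii), request $k=\max\{M(\eps/2),T(\eps/2)\}$ vertices. If fewer arrive, decide membership in $\Pi$ exactly. Otherwise accept if the sampled graph lies in $\cH$. Members of $\Pi$ are always accepted. Let $G$ be $\eps$-far from $\Pi$ with $n\geq k$ vertices. Every $n$-vertex member of $\cH$ is $\eps/2$-close to $\Pi$, so $G$ is $\eps/2$-far from $\cH$ by the triangle inequality. Now apply Lemma~\ref{lem:counting} to $\cH$ at proximity $\eps/2$.
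\end{proof}

\section{The relational characterization}\label{sec:relational}

Fix a finite set $\tau$ of relation symbols, with arities $r_R\leq r$ for $R\in\tau$. A \textit{$\tau$-structure} $A$ is a finite set $V$ with a relation $R^A\subseteq V^{r_R}$ for each $R\in\tau$. Induced substructures are obtained by restriction. The distance between structures $A$ and $B$ on the same $n$-set is the average of $|R^A\triangle R^B|/n^{r_R}$ over $R\in\tau$. A query asks whether a tuple of sampled vertices belongs to a given relation. The remaining definitions carry over, and so does the characterization, as in \cite[Part~II]{CSY26}.

\begin{thm}[Characterization for relational structures]
Theorem~\ref{thm:main} and Corollary~\ref{cor:arbitrary} hold for properties of $\tau$-structures, with the same translations between sample sizes and container parameters. For query complexity, $Q$ queries correspond to $s=rQ$ sampled vertices in place of $2Q$, and a sample of size $k$ costs at most $|\tau|k^r$ queries in place of $k^2$.
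\end{thm}

\begin{proof}
Apart from these two conversions, Section~\ref{sec:graphs} uses three facts about graphs. Restriction to subsets is transitive, queries inside a set are answered by the structure induced on it, and distance satisfies the triangle inequality. All three hold for $\tau$-structures.
\end{proof}

\end{document}
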